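\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\d{\mathrm{d}}
\def\kap{\kappa}
\def\nab{\nabla}
\def\vep{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\CAP}{Cap}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Singular Strata in the Thin Obstacle Problem]
{$C^2$ Coverings of the Singular Strata in the Thin Obstacle Problem:\\ Reflections and Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

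\begin{abstract}
We study singular points in the thin obstacle problem with weight $|y|^a$, $a\in(-1,1)$.
Fern\'andez-Real and Jhaveri showed that the quadratic strata, and the top stratum of every order, are covered by $C^2$ manifolds outside exceptional sets of lower dimension.
We give a short proof of their theorems, which also shows that no exceptional set is needed.

The proof compares the solution with its reflection across the spine of its blow-up.
The difference is $a$-harmonic up to an error controlled by the capacity of a tube around the contact set, and the Weiss and Monneau formulae make these errors summable over scales.
The argument is the same for every $a$. It uses no second blow-ups, no auxiliary obstacle problem, and no dimension reduction.
\end{abstract}

\maketitle

\section{Introduction}

The thin obstacle problem is the basic example of a variational problem with a constraint on a set of codimension one.
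It contains the scalar Signorini problem and, through the extension of \cite{CS07}, the obstacle problem for the fractional Laplacian.
Its free boundary may have singular points, at which the contact set has zero density, and it is natural to ask how smooth a manifold containing these points can be.

An answer was given by Fern\'andez-Real and Jhaveri in \cite{FJ21}.
They construct the second term in the expansion of the solution at most singular points, and then estimate the dimension of the remaining ones.
Here we observe that only one part of this term, the part that is odd across the spine, is needed to locate the nearby singular points.
This part can be constructed directly, at every point of the strata in question.

\subsection{The Thin Obstacle Problem}

Write $X=(x,y)\in\R^n\times\R$, identify $\R^n$ with the {\it thin space} $\{y=0\}$, and set
\[
L_au:=\DIV(|y|^a\nab u)\quad\text{with}\quad a\in(-1,1).
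\]
Given an analytic obstacle $\varphi$ on $B_1\cap\R^n$ and even boundary data $g$, one minimizes $\int_{B_1}|\nab u|^2|y|^a$ among the functions that are even in $y$, equal $g$ on $\pa B_1$, and lie above $\varphi$ on the thin space.
Near any point, $\varphi$ has an even $a$-harmonic extension (\cite[Lemma 5.1]{GR19}).
All our results are local, so we subtract this extension and assume that $\varphi\equiv0$.
Thus, a {\it solution} is a continuous function $u\in W^{1,2}_{\rm loc}(B_1,|y|^a)$, even in $y$, such that
\begin{equation}\label{eq.TOP}
\left\{
\begin{array}{rcll}
u&\geq&0&\text{on }B_1\cap\R^n\\
L_au&\leq&0&\text{in }B_1\\
L_au&=&0&\text{in }B_1\setminus\Lambda(u),
\end{array}\right.
\end{equation}
where $\Lambda(u):=\{x\in B_1\cap\R^n:u(x,0)=0\}$ is the {\it contact set}.
Its boundary in the thin space is the {\it free boundary} $\Gamma(u)$.

\subsection{Known Results}

\subsubsection{The Singular Set}\label{sssec.sing}

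For $z\in\Gamma(u)$, Almgren's frequency
\[
N(r,z):=\frac{r\int_{B_r(z)}|\nab u|^2|y|^a}{\int_{\pa B_r(z)}u^2|y|^a}
\]
is non-decreasing in $r$ (\cite{ACS08,CSS08}). Let $\Sigma_\kap:=\{z\in\Gamma(u):N(0^+,z)=\kap\}$.
By the work of Garofalo and Petrosyan \cite{GP09} for $a=0$, and of Garofalo and Ros-Oton \cite{GR19} in general, the set of singular points is
\[
\Sing(u)=\bigcup_{\kap\in2\N}\Sigma_\kap,\qquad 2\N:=\{2,4,6,\dots\}.
\]
Let $\mathscr H_\kap$ be the space of $\kap$-homogeneous, $a$-harmonic polynomials that are even in $y$, and let $\mathscr P_\kap$ be the cone of those that are non-negative on the thin space.
The same papers show that for each $z\in\Sigma_\kap$, $\kap\in2\N$, there is a {\it first blow-up} $p_z\in\mathscr P_\kap\setminus\{0\}$ such that
\begin{equation}\label{eq.blowup}
u_{z,r}:=\frac{u(z+r\,\cdot\,)}{r^\kap}\to p_z\quad\text{locally uniformly as}\quad r\downarrow0.
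\end{equation}
The {\it spine} of $p_z$ and the {\it strata} of $\Sigma_\kap$ are
\[
T_z:=\{b\in\R^n:\pa_bp_z(\,\cdot\,,0)\equiv0\}\quad\text{and}\quad\Sigma_\kap^m:=\{z\in\Sigma_\kap:\dim T_z=m\},
\]
for $0\leq m\leq n-1$.
Each $\Sigma^m_\kap$ is covered by countably many $m$-dimensional $C^1$ manifolds (\cite{GP09,GR19}).
Logarithmic epiperimetric inequalities improve this to $C^{1,\log}$ (\cite{CSV20,Car23}).

The problem is called {\it non-degenerate} if $\Delta_x(\varphi-g)\leq-c<0$ on $B_1\cap\R^n$, where $\varphi$ is the original obstacle and $g$ is extended $a$-harmonically to $B_1$.
In this case, $\Sing(u)=\Sigma_2$, by Barrios, Figalli, and Ros-Oton \cite{BFR18}.

\subsubsection{Higher Regularity of the Coverings}\label{sssec.FJ}

As usual, a set is {\it locally contained in a single manifold} if each of its points has a neighborhood in which the set lies in one such manifold.
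The two main theorems of \cite{FJ21} assert the following.
\begin{enumerate}[(a)]
\item The points of $\Sigma_2^0$ are isolated in $\Sing(u)$.
\item Let $m\geq1$, and suppose that $\kap=2$ or $m=n-1$.
There is a set $E_{\kap,m}$, of Hausdorff dimension at most $m-1$ and countable if $m=1$, such that $\Sigma_\kap^m\setminus E_{\kap,m}$ is covered by countably many $m$-dimensional $C^2$ manifolds.
\item If $a<0$ and $n\geq2$, then $\Sigma_\kap^{n-1}$ is covered by countably many $(n-1)$-dimensional $C^{1,\alpha}$ manifolds, with $\alpha=\alpha(n,\kap)>0$.
\item In the non-degenerate case, the sets in (b) and (c) are locally contained in a single manifold of the stated class.
\end{enumerate}

Their proof adapts the method of Figalli and Serra \cite{FS19} for the classical obstacle problem.
It rests on a frequency formula for $u-p_z$, a classification of second blow-ups, a regularity theory for an obstacle problem of codimension two, and several dimension reductions.
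For later developments of this method, see \cite{FRS20,FZ25} for the classical problem and \cite{FrSe21,CC24} for the thin one.
Recently, for the classical problem in dimension six, Hu \cite[Proposition 6.7]{Hu26} used tangential derivatives to cover the whole of each stratum of codimension at least two by countably many $C^{1,\alpha}$ graphs, for every $\alpha<1$.

\subsection{Main Results}

We prove one statement, valid for every $a\in(-1,1)$.

\begin{theorem}\label{thm.main}
Let $u$ solve \eqref{eq.TOP}, let $\kap\in2\N$, and let $z_\circ\in\Sigma_\kap^m$. Suppose that
\begin{equation}\label{eq.aligned}
p_{z_\circ}(x,0)>0\quad\text{for all}\quad x\in\R^n\setminus T_{z_\circ}.
\end{equation}
Then, for some $\rho>0$, the set $\Sigma_\kap^m\cap B_\rho(z_\circ)$ is contained in an $m$-dimensional $C^2$ submanifold of $\R^n$.
If $m=0$, then $z_\circ$ is an isolated point of $\Lambda(u)$.
\end{theorem}

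Condition \eqref{eq.aligned} is automatic when $\kap=2$ or $m=n-1$, and we obtain the following.

\begin{corollary}\label{cor.main}
Let $u$ solve \eqref{eq.TOP}. Then,
\begin{enumerate}[(i)]
\item The points of $\Sigma_2^0$ are isolated in $\Sing(u)$.
\item If $\kap=2$ or $m=n-1$, the whole stratum $\Sigma_\kap^m$ is locally contained in a single $m$-dimensional $C^2$ manifold. In particular, it is covered by countably many such manifolds.
\end{enumerate}
Hence, {\rm (a)--(d)} hold with $E_{\kap,m}=\emptyset$ and $\alpha=1$.
\end{corollary}

\begin{remark}
We make no claim about the points of $\Sigma_\kap^m$ at which \eqref{eq.aligned} fails; these are not covered by (a)--(d) either.
We also do not recover the description of second blow-ups obtained in \cite{FJ21}, which has an interest of its own.
\end{remark}

\subsection{Strategy of the Proof}

Let $\vep(r)$ be the distance from $u_{z,r}$ to $p_z$ in $L^2(\pa B_1,|y|^a)$, and let $\delta:=\vep^{1/\kap}$.
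By \eqref{eq.aligned}, the contact set of $u_{z,r}$ lies in a tube $K(r)$ of width comparable to $\delta(r)$ around the spine.
We first show that
\begin{equation}\label{eq.intro}
r\delta'(r)\geq c\,\delta(r)\CAP(K(r)).
\end{equation}

Next, we let $v_z$ be the difference between $u(z+\,\cdot\,)$ and its reflection across $T_z$.
At scale $r$, the measure $L_av_z$ lives on $K(r)$, and its mass is at most $C\CAP(K(r))$ times the size of $v_z$.
This measure is odd, so its potential gains a further factor $\delta(r)$.
Thus, $v_z$ is $a$-harmonic up to a relative error $\delta(r)\CAP(K(r))$.
By \eqref{eq.intro}, this error is integrable against $\d r/r$.
The same capacity appears in both estimates, and we never have to compute it. This is why the sign of $a$ plays no role.
It follows that
\[
v_z=q_z+o(|X|^{\kap+1})
\]
in an averaged sense, for some $(\kap+1)$-homogeneous polynomial $q_z$.

Finally, $q_z$ determines the curvature of the stratum.
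To see why one should expect this, note that the function $(x_n-\gamma(x'))^\kap$, with $\gamma$ a quadratic form, differs from its reflection by $-2\kap\gamma(x')x_n^{\kap-1}$ to leading order.
Comparing the reflections at two nearby points gives the hypothesis of Whitney's theorem.

Several of these ideas have antecedents.
The harmonicity of the odd part of a {\it second blow-up} is used in \cite{FJ21}, as it is for the classical problem in \cite{FRS20}; we work with the odd part of $u$ itself.
Comparing a solution with its reflection is, of course, the starting point of the method of moving planes \cite{Ser71}.
The relevance of the capacity of the spine was recognized in \cite{FJ21}, and the use of Monneau's formula \cite{Mon03} to obtain a sign for $u-p_z$ comes from \cite{FS19,FJ21}.
Inequality \eqref{eq.intro} is akin to Wiener-type decay estimates (see \cite[Chapter 6]{HKM93}) and to the logarithmic epiperimetric inequality of \cite{CSV20}.
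Lemma~\ref{lem.iter} is an expansion lemma in the tradition of \cite{HW53,Ber55}.
No result of \cite{FJ21} is used in our proofs.

\subsection{Notation}

Balls $B_r$ are in $\R^{n+1}$, and {\it even} means even in $y$. We write
\[
\|f\|^2:=\int_{\pa B_1}f^2|y|^a\quad\text{and}\quad[f]_r:=\int_{B_1}|f(rX)|\,|y|^a\,\d X.
\]
Notice that $[f]_t\leq(r/t)^{n+1+a}[f]_r$ for $t\leq r$.
For a compact set $K\subset\R^n$, we define
\[
\CAP(K):=\inf\big\{\|\psi\|^2_{W^{1,2}(\R^{n+1},|y|^a)}:\psi\text{ is continuous and }\psi\geq1\text{ on }K\big\}.
\]
This set function is monotone, finitely subadditive, and invariant under translations of $\R^n$.

For $z\in\Sigma_\kap$, let $N_z$ be the orthogonal complement of $T_z$ in $\R^n$, and let $\pi_z$ be the orthogonal projection of $\R^{n+1}$ onto $N_z$. We set
\[
R_z:=I-2\pi_z,\qquad\vep_z(r):=\|u_{z,r}-p_z\|,\qquad\text{and}\qquad\delta_z(r):=\vep_z(r)^{1/\kap}.
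\]
The reflection $R_z$ fixes $T_z$ and the $y$-axis. So it maps solutions to solutions.

\subsection{Structure of the Work}

Section~\ref{sec.prelim} collects the classical facts we use and their immediate consequences.
We prove \eqref{eq.intro} in Section~\ref{sec.cap} and the expansion of $v_z$ in Section~\ref{sec.odd}.
Section~\ref{sec.whitney} contains the proofs of Theorem~\ref{thm.main} and Corollary~\ref{cor.main}.

\section{Monotonicity Formulae and Preliminary Results}\label{sec.prelim}

We fix $\kap\in2\N$. Besides Section~\ref{sssec.sing} and Whitney's theorem, we use the following facts.

\begin{enumerate}[(F1)]
\item {\it Regularity} (\cite{CSS08}; see \cite[Theorem 2.1]{FoSp18}).
If $u$ is a solution, then $L_au$ is a measure on the thin space with locally bounded density. Also, $\|\nab_xu\|_{C^\beta(B_{1/2})}\leq C\|u\|_{L^2(B_1,|y|^a)}$ for some $\beta>0$.

\item {\it Linear theory.}
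If $f\geq0$ and $L_af\geq0$ in $B_1$, then $\sup_{B_{1/2}}f\leq C[f]_1$ (\cite[Theorem 3.34]{HKM93}).
Even $a$-harmonic functions $h$ are smooth (\cite[Theorem 1.1]{STV21}); so, by the closed graph theorem, $\|h\|_{C^i(B_{1/2})}\leq C_i[h]_1$ for all $i$.
Every polynomial on $\R^n$ has a unique even, $a$-harmonic polynomial extension (\cite[Lemma 5.2]{GR19}).
For $n\geq2$, a multiple $\Phi$ of $|X|^{1-n-a}$ is a fundamental solution of $L_a$ (\cite{CS07}).
The trace map $W^{1,2}(B_1,|y|^a)\to L^2(\pa B_1,|y|^a)$ is compact, and $\|\nab f\|_{L^2(B_1,|y|^a)}+\|f\|$ is an equivalent norm on $W^{1,2}(B_1,|y|^a)$.

\item {\it Weiss's formula} (\cite[Theorem 1.4.1]{GP09}, \cite[Section 3]{GR19}).
Let
\[
W(f):=\int_{B_1}|\nab f|^2|y|^a-\kap\|f\|^2.
\]
If $z\in\Sigma_\kap$, then $W(u_{z,r})\geq0$ and $r\frac{\d}{\d r}W(u_{z,r})=2\|X\cdot\nab u_{z,r}-\kap u_{z,r}\|^2$.
\end{enumerate}

We let $P_\circ\in\mathscr P_\kap$ be the extension of $|x|^\kap$.
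By the uniqueness of extensions, $p_z$ is invariant along $T_z$ in all of $\R^{n+1}$, and, as $\kap$ is even,
\begin{equation}\label{eq.sym}
p_z\circ R_z=p_z\quad\text{and}\quad(\nab_xp_z)\circ R_z=-\nab_xp_z.
\end{equation}

\subsection{Monotonicity Formulae}

An integration by parts shows that
\begin{equation}\label{eq.Winv}
W(f-Q)=W(f)\quad\text{for all}\quad Q\in\mathscr H_\kap.
\end{equation}
Also, integrating (F3) from $0$ to $r$, and using polar coordinates and $|X|\leq1$, we find that
\begin{equation}\label{eq.Whom}
\int_{B_1}(X\cdot\nab u_{z,r}-\kap u_{z,r})^2|y|^a\leq W(u_{z,r})\quad\text{for}\quad z\in\Sigma_\kap.
\end{equation}
Next, we recall Monneau's formula, in the form proved in \cite{GP09,GR19}.

\begin{lemma}\label{lem.Mon}
Let $z\in\Sigma_\kap$ and $P\in\mathscr P_\kap$. Then,
\begin{equation}\label{eq.Mon}
r\frac{\d}{\d r}\|u_{z,r}-P\|^2\geq2W(u_{z,r})\geq0.
\end{equation}
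In particular, $\vep_z$ is non-decreasing, $\|p_z-P\|\leq\|u_{z,r}-P\|$, and
\begin{equation}\label{eq.dist}
\vep_z(r)\leq2\|u_{z,r}-P\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $w:=u_{z,r}-P$. Then, $w\,L_aw=-P\,L_au_{z,r}\geq0$. So, by \eqref{eq.Winv},
\[
\frac r2\frac{\d}{\d r}\|w\|^2=\int_{\pa B_1}w(X\cdot\nab w-\kap w)|y|^a=W(w)+\int_{B_1}w\,L_aw\geq W(u_{z,r}).
\]
The other claims follow from \eqref{eq.blowup} and the triangle inequality.
\end{proof}

\subsection{Estimates}

The next lemma applies both to $u_{z,r}-p_z$ and to $u_{z,r}-u_{z,r}\circ R_z$.

\begin{lemma}\label{lem.diff}
Let $w=u_1-u_2$ be the difference of two solutions in $B_1$, and let $K\subset\overline{B_{1/4}}\cap\R^n$ be compact. Then,
\[
\sup_{B_{1/2}}|w|\leq C[w]_1\quad\text{and}\quad|L_aw|(K)\leq C\CAP(K)[w]_1,
\]
for some $C$ depending only on $n$ and $a$.
\end{lemma}

\begin{proof}
The open set $\{w>0\}$ does not meet $\Lambda(u_1)$, and so $L_aw=-L_au_2\geq0$ there.
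Hence, $w^+$ is a subsolution in $B_1$. The same is true of $w^-$.
By (F2), $M:=\sup_{B_{1/2}}|w|\leq C[w]_1$.
Moreover, since $|w|\pm w=2w^\pm$, the measure $\sigma:=L_a|w|$ satisfies $\sigma\geq|L_aw|$.

Let $\psi\in W^{1,2}(B_1,|y|^a)\cap C_c(B_{1/2})$ be such that $\psi\geq1$ on $K$.
Testing $\sigma$ against $\psi^2(M+|w|)$ and using Young's inequality,
\[
M\sigma(K)\leq-\int\Big(\psi^2\big|\nab|w|\big|^2+2\psi(M+|w|)\nab\psi\cdot\nab|w|\Big)|y|^a\leq4M^2\int|\nab\psi|^2|y|^a.
\]
To conclude, take $\psi$ to be a competitor for $\CAP(K)$ multiplied by a fixed cut-off function.
\end{proof}

Since $\vep_z$ is non-decreasing, $[u_{z,r}-p_z]_1\leq C\vep_z(r)$. In turn,
\begin{equation}\label{eq.Linfty}
\sup_{B_{1/2}}|u_{z,r}-p_z|\leq C\vep_z(r).
\end{equation}

We close this section by localizing.
Let $D_z$ be the linear map $b\mapsto\pa_bp_z$, from $\R^n$ to the space of $(\kap-1)$-homogeneous polynomials, on which we fix an inner product.
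Its kernel is $T_z$. So its Moore--Penrose pseudoinverse $D_z^+$ satisfies $D_z^+D_z=\pi_z$ on $\R^n$.

\begin{lemma}\label{lem.S}
Suppose that $0\in\Sigma_\kap^m$ satisfies \eqref{eq.aligned}. If $\rho\in(0,1/2)$ is small enough, then $S:=\Sigma_\kap^m\cap\overline{B_\rho}$ has the following properties.
\begin{enumerate}[(i)]
\item $S$ is compact, and $p_z$, $D_z^+$, and $\pi_z$ depend continuously on $z\in S$.
\item As $r\downarrow0$, $u_{z,r}\to p_z$ and $\nab_xu_{z,r}\to\nab_xp_z$ uniformly in $B_2$, and uniformly for $z\in S$.
\item $p_z(x,0)\geq c|\pi_zx|^\kap$ and $|\nab_xp_z(x,0)|\leq C|\pi_zx|^{\kap-1}$ for all $z\in S$ and $x\in\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $z'\in\Sigma_\kap$ and $\eta>0$, choose $r_\eta$ with $\|u_{z',r_\eta}-p_{z'}\|<\eta$.
This inequality persists when the center of the rescaling is moved slightly. So, by Lemma~\ref{lem.Mon},
\begin{equation}\label{eq.unif}
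\|p_z-p_{z'}\|\leq\|u_{z,r}-p_{z'}\|<\eta\quad\text{for all $r\leq r_\eta$ and all $z\in\Sigma_\kap$ near $z'$}.
\end{equation}
Thus, $p_z$ is continuous on $\Sigma_\kap$, and $\vep_z(r)\to0$ uniformly on compact subsets of $\Sigma_\kap$.

Take $z'=0$ and $\eta=\|p_0\|/2$.
By \eqref{eq.unif}, $\eta\leq\|u_{z,r}\|\leq3\eta$ for $r\leq r_\eta$ and all $z\in\overline{\Sigma_\kap}\subset\Gamma(u)$ near $0$.
As $r\frac{\d}{\d r}\log\|u_{z,r}\|=N(r,z)-\kap$, this forces $N(0^+,z)=\kap$.
Hence, $\Sigma_\kap\cap\overline{B_\rho}$ is compact for small $\rho$.
On this set, the rank of $D_z$ is lower semicontinuous, and it is at least $n-m$ if $\rho$ is small.
So the subset $S$ where it equals $n-m$ is closed. The pseudoinverse is continuous on maps of constant rank, and (i) follows.

The first convergence in (ii) follows from \eqref{eq.Linfty} and scaling, and it holds in every fixed ball.
The second then follows from (F1) and interpolation.
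Finally, $p_z(x,0)=p_z(\pi_zx,0)$. So (iii) follows from \eqref{eq.aligned}, (i), and homogeneity, after decreasing $\rho$.
\end{proof}

From now on, $S$ is the set given by Lemma~\ref{lem.S}, $m\geq1$ (so that $n\geq2$), and $r\in(0,1/4]$.
Constants may depend on $n$, $a$, $\kap$, $u$, and $S$, but never on $z\in S$ or on $r$.

\section{The Capacity of the Contact Set}\label{sec.cap}

By \eqref{eq.Linfty} and Lemma~\ref{lem.S}(iii), there is a constant $C_\circ$ such that
\begin{equation}\label{eq.tube}
\Lambda(u_{z,r})\cap B_{1/4}\subset K_z(r):=\{x\in\R^n:|x|\leq1/4\text{ and }|\pi_zx|\leq C_\circ\delta_z(r)\}.
\end{equation}
We define
\[
\omega_z(r):=\delta_z(r)\CAP(K_z(r)),
\]
which is non-decreasing in $r$. In this section, we prove that $\omega_z$ satisfies a Dini condition.

\begin{proposition}\label{prop.Dini}
For all $z\in S$ and $r\in(0,1/4]$,
\[
\int_0^r\omega_z(t)\,\frac{\d t}{t}\leq C\delta_z(r).
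\]
\end{proposition}

We begin by showing that the Weiss energy controls the distance to the linear space $\mathscr H_\kap$.

\begin{lemma}\label{lem.Poin}
Let $z\in S$, and let $Q$ be the orthogonal projection of $u_{z,r}$ onto $\mathscr H_\kap$ in $L^2(\pa B_1,|y|^a)$. Then,
\[
\|u_{z,r}-Q\|^2_{W^{1,2}(B_1,|y|^a)}\leq CW(u_{z,r}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq.Winv} and the definition of $W$, it suffices to prove that $\|u_{z,r}-Q\|^2\leq CW(u_{z,r}-Q)$.
If this fails, there are positive multiples $f_j$ of functions of the form $u_{z,r}-Q$ with $\|f_j\|=1$ and $W(f_j)\to0$.
They are bounded in $W^{1,2}(B_1,|y|^a)$, so a subsequence converges weakly to an even function $f$.
By the compactness of the trace, $\|f\|=1$ and $f\perp\mathscr H_\kap$.
By \eqref{eq.Whom} and \eqref{eq.Winv}, $f$ is $\kap$-homogeneous.
Also, $\sigma:=-L_af$ is a non-negative measure on the thin space.

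We now argue as in \cite[Lemma 1.3.3]{GP09}.
If $\chi\in C_c^\infty(B_1)$ is radial, then, as $L_aP_\circ=0$,
\[
\int\chi|x|^\kap\,\d\sigma=\int\big(\nab f\cdot\nab(\chi P_\circ)-\nab P_\circ\cdot\nab(\chi f)\big)|y|^a=\int(P_\circ\nab f-f\nab P_\circ)\cdot\nab\chi\,|y|^a=0,
\]
because $f$ and $P_\circ$ have the same homogeneity.
So $\sigma$ is concentrated at the origin. But $\sigma(B_t)$ is a multiple of $t^{n+a+\kap-1}$, and thus $\sigma=0$.
By (F2), $f$ is smooth. Being homogeneous, it belongs to $\mathscr H_\kap$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Dini}]
We drop $z$ from the notation. We claim that
\begin{equation}\label{eq.cap}
\vep(r)^2\CAP(K(r))\leq CW(u_r).
\end{equation}
Given \eqref{eq.cap}, Lemma~\ref{lem.Mon} with $P=p$ yields
\[
r\delta'=\frac{\delta}{2\kap}\,\frac{r(\vep^2)'}{\vep^2}\geq\frac{\delta\,W(u_r)}{\kap\vep^2}\geq c\,\omega\quad\text{wherever}\quad\vep>0.
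\]
Since $\omega=0$ wherever $\vep=0$, and $\delta$ is non-decreasing, the proposition follows by integration.

To prove \eqref{eq.cap}, fix $r$ with $\vep=\vep(r)>0$. Let $Q$ be as in Lemma~\ref{lem.Poin}, and set $f:=u_r-Q$.
If $\|f\|\geq\vep/4$, then \eqref{eq.cap} follows from Lemma~\ref{lem.Poin}, as $\CAP(K(r))\leq C$.
So assume that $\|f\|<\vep/4$.

\smallskip
\noindent{\bf Step 1: $Q$ is negative at a point.}
Let $\tau:=\max_{|x|=1}Q^-(x,0)$. Then, $Q+\tau P_\circ\in\mathscr P_\kap$, and \eqref{eq.dist} gives
\[
\vep\leq2\|f\|+2\tau\|P_\circ\|\leq\vep/2+2\tau\|P_\circ\|.
\]
Hence, there is a point $\xi\in\R^n$ with $|\xi|=1/4$ and $Q(\xi)\leq-2c_1\vep$, where $c_1=c_1(n,a,\kap)>0$.

\smallskip
\noindent{\bf Step 2: $Q$ is negative on a piece of tube.}
The polynomial $Q-p$ is the projection of $u_r-p$ onto $\mathscr H_\kap$. So $\|Q-p\|_{C^1(B_1)}\leq C\vep$.
In particular, $p(\xi)\leq C\vep$, and $|\pi\xi|\leq C\delta$ by Lemma~\ref{lem.S}(iii).
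For $\theta\in(0,1/4)$, let
\[
Z:=\{\zeta\in\R^n:|\zeta|\leq\theta\text{ and }|\pi\zeta|\leq\theta\delta\}.
\]
If $\zeta\in Z$, then Lemma~\ref{lem.S}(iii) and the invariance of $p$ along its spine imply that
\[
|Q(\xi+\zeta)-Q(\xi)|\leq C\delta^{\kap-1}|\pi\zeta|+C\vep|\zeta|\leq C\theta\vep.
\]
We fix $\theta$, independently of $z$ and $r$, so that $Q\leq-c_1\vep$ on $\xi+Z$.

\smallskip
\noindent{\bf Step 3: Conclusion.}
Since $u_r\geq0$ on the thin space, $f\geq c_1\vep$ on $\xi+Z\subset B_{1/2}$.
So $f/(c_1\vep)$, multiplied by a fixed cut-off function, is a competitor for $\CAP(\xi+Z)$.
By Lemma~\ref{lem.Poin}, $\vep^2\CAP(Z)\leq CW(u_r)$.
Finally, $Z$ is a symmetric convex body in $\R^n$, and $K(r)\subset\lambda Z$ with $\lambda:=(1+C_\circ)/\theta$.
Therefore, $K(r)$ is covered by at most $(2\lambda+1)^n$ translates of $Z$, and \eqref{eq.cap} follows.
\end{proof}

\section{The Expansion of the Odd Part}\label{sec.odd}

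For $z\in S$, define
\[
v_z(X):=u(z+X)-u(z+R_zX).
\]
By \eqref{eq.blowup} and \eqref{eq.sym}, $v_z(X)=o(|X|^\kap)$. We now find the next term.

\begin{proposition}\label{prop.odd}
There are $(\kap+1)$-homogeneous polynomials $q_z$, possibly zero and depending continuously on $z\in S$, such that
\[
\sup_{z\in S}\,[v_z-q_z]_r=o(r^{\kap+1})\quad\text{as}\quad r\downarrow0.
\]
\end{proposition}

The proof requires two lemmas. The first says that $v_z$ is almost $a$-harmonic at every scale.

\begin{lemma}\label{lem.approx}
For all $z\in S$ and $r\in(0,1/4]$, there is an even $a$-harmonic function $h$ in $B_{r/4}$ such that
\[
[v_z-h]_{r/4}\leq C\omega_z(r)[v_z]_r.
\]
\end{lemma}

\begin{proof}
Let $w:=u_{z,r}-u_{z,r}\circ R_z=r^{-\kap}v_z(r\,\cdot\,)$, and let $\nu$ be the restriction of $L_aw$ to $B_{1/4}$.
By \eqref{eq.tube}, $\nu$ is supported in $K:=K_z(r)$, which is invariant under $R_z$.
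By Lemma~\ref{lem.diff}, $|\nu|(K)\leq C\CAP(K)[w]_1$.

Let $V:=\Phi*\nu$.
Since $\nu$ has a bounded density, $V$ is continuous and $|\nab V|\leq C(1+|y|^{-a}+|\log|y||)$.
So $V\in W^{1,2}(B_1,|y|^a)$, and $w-V$ is even and $a$-harmonic in $B_{1/4}$.
As $\nu$ is odd under $R_z$,
\[
V(X)=\frac12\int_K\big(\Phi(X-\zeta)-\Phi(X-R_z\zeta)\big)\,\d\nu(\zeta).
\]
The function $|\nab\Phi||y|^a=C|X|^{-n-a}|y|^a$ is integrable in $B_1$, and the weight is invariant under horizontal translations. Therefore,
\[
\int_{B_{1/4}}|V||y|^a\leq C\int_K|\zeta-R_z\zeta|\,\d|\nu|(\zeta)\leq C\delta_z(r)\CAP(K)[w]_1.
\]
The lemma follows with $h:=r^\kap(w-V)(\,\cdot\,/r)$.
\end{proof}

The second lemma turns summable errors into an expansion. It does not involve the obstacle problem.

\begin{lemma}\label{lem.iter}
There are $\eta\in(0,1)$ and $C$, depending only on $n$, $a$, and $\kap$, with the following property.
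Let $r_j:=8^{-j}$, and let $v\in L^1(B_1,|y|^a)$ satisfy $A_j:=[v]_{r_j}=o(r_j^\kap)$.
Suppose that for each $j\geq0$, there is an even $a$-harmonic function $h_j$ in $B_{r_j/4}$ such that
\[
[v-h_j]_{r_j/4}\leq\omega_jA_j,\quad\text{where}\quad\omega_j\geq0\quad\text{and}\quad\sum_{j\geq0}\omega_j\leq\eta.
\]
Then, there is a $(\kap+1)$-homogeneous polynomial $q$ such that, for all $k\geq0$,
\begin{equation}\label{eq.iter}
[v-q]_{r_{k+1}}\leq CA_0r_k^{\kap+1}\Big(8^{-k/2}+\sum_{j\geq k/2}\omega_j\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_0:=h_0$ and $g_j:=h_j-h_{j-1}$, and set $d_j:=r_j^{-\kap-1}[g_j]_{r_j/4}$. Then,
\begin{equation}\label{eq.dj}
d_0\leq CA_0\quad\text{and}\quad d_j\leq Cr_j^{-\kap-1}(\omega_jA_j+\omega_{j-1}A_{j-1})\quad\text{for}\quad j\geq1.
\end{equation}
By (F2),
\begin{equation}\label{eq.gj}
|D^ig_j|\leq Cd_jr_j^{\kap+1-i}\quad\text{in}\quad B_{r_{j+1}},\quad\text{for}\quad0\leq i\leq\kap+2.
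\end{equation}
Let $\mathcal Tg$ denote the Taylor polynomial of $g$ of degree $\kap$ at the origin.
Since $[h_k]_{r_k/4}\leq CA_k=o(r_k^\kap)$, (F2) shows that $\mathcal Th_k\to0$. That is, $\sum_j\mathcal Tg_j=0$, and so
\begin{equation}\label{eq.hk}
h_k=\sum_{j\leq k}(g_j-\mathcal Tg_j)-\sum_{j>k}\mathcal Tg_j.
\end{equation}

\smallskip
\noindent{\bf Step 1: The growth of $v$.}
By \eqref{eq.gj}, the $j$-th term of \eqref{eq.hk} is bounded by $Cd_jr_k^\kap\min\{r_j,r_k\}$ in $B_{r_{k+1}}$. Hence,
\begin{equation}\label{eq.Ak}
A_{k+1}\leq C\omega_kA_k+Cr_k^\kap\sum_{j\geq0}d_j\min\{r_j,r_k\}.
\end{equation}
For $\tau>0$, the quantity
\[
M:=\sup_{j\geq0}\frac{A_j}{r_j^\kap(r_j+\tau)}
\]
is finite. By \eqref{eq.dj}, $d_j\leq CM(\omega_j+\omega_{j-1})(1+\tau/r_j)$ for $j\geq1$.
Since $(1+\tau/r_j)\min\{r_j,r_k\}\leq r_k+\tau$, we deduce from \eqref{eq.Ak} that
\[
A_{k+1}\leq C(A_0+\eta M)r_k^\kap(r_k+\tau).
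\]
Thus, $M\leq C(A_0+\eta M)$, and $M\leq CA_0$ if $\eta$ is small. Letting $\tau\downarrow0$, we obtain
\begin{equation}\label{eq.growth}
A_j\leq CA_0r_j^{\kap+1}\quad\text{and}\quad d_j\leq CA_0(\omega_j+\omega_{j-1})\quad\text{for}\quad j\geq1.
\end{equation}

\smallskip
\noindent{\bf Step 2: The expansion.}
Let $q_j$ be the term of degree $\kap+1$ in the Taylor expansion of $g_j$.
Its coefficients are bounded by $Cd_j$, so $q:=\sum_jq_j$ converges.
Subtracting $q$ from \eqref{eq.hk} and using \eqref{eq.gj}, we find that, in $B_{r_{k+1}}$,
\[
|h_k-q|\leq\sum_{j\leq k}|g_j-\mathcal Tg_j-q_j|+\sum_{j>k}|\mathcal Tg_j+q_j|\leq Cr_k^{\kap+1}\sum_{j\geq0}d_j\min\Big\{1,\frac{r_k}{r_j}\Big\}.
\]
Also, $[v-h_k]_{r_{k+1}}\leq CA_0\omega_kr_k^{\kap+1}$.
Splitting the last sum at $j=1+k/2$ and using \eqref{eq.growth} yields \eqref{eq.iter}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.odd}]
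Since $\omega_z$ is non-decreasing, Proposition~\ref{prop.Dini} implies that
\[
\sum_{j\geq0}\omega_z(8^{-j}t)\leq\int_0^{8t}\omega_z(s)\,\frac{\d s}{s}\leq C\delta_z(8t)\quad\text{for}\quad t\leq1/32.
\]
By Lemma~\ref{lem.S}(ii), the right-hand side tends to zero with $t$, uniformly on $S$.
So we can fix $t_\circ>0$ such that, by Lemma~\ref{lem.approx}, Lemma~\ref{lem.iter} applies to $v_z(t_\circ\,\cdot\,)$ for every $z\in S$, with $\omega_j=C\omega_z(8^{-j}t_\circ)$.
The numbers $A_0$ are bounded on $S$, and the tails in \eqref{eq.iter} tend to zero uniformly on $S$.
This proves the expansion.
Finally, $z\mapsto q_z$ is the uniform limit of the continuous maps $z\mapsto r^{-\kap-1}v_z(r\,\cdot\,)\in L^1(B_1,|y|^a)$. So it is continuous.
\end{proof}

\section{Whitney's Extension Theorem and the Proofs of the Main Results}\label{sec.whitney}

We use Whitney's theorem \cite{Whi34} in the following form.

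\begin{lemma}[Whitney]\label{lem.Whitney}
Let $S\subset\R^n$ be compact, and let $\{F_z\}_{z\in S}$ be vector-valued polynomials of degree at most two.
Suppose that, uniformly for $z,\bar z\in S$,
\[
|D^i(F_{\bar z}-F_z)(z)|=o(|\bar z-z|^{2-i})\quad\text{for}\quad i=0,1,2.
\]
Then, there is a $C^2$ map $F$ on $\R^n$ whose second order Taylor polynomial at each $z\in S$ is $F_z$.
\end{lemma}

To construct these polynomials, define the quadratic maps $k_z:\R^n\to N_z$ by
\[
k_z(\xi):=\tfrac14D_z^+(\pa_\xi^2q_z).
\]
They depend continuously on $z\in S$.
Given distinct points $z,\bar z\in S$, we set
\[
r:=|\bar z-z|\quad\text{and}\quad e:=\frac{\bar z-z}{r}.
\]
We omit the subscript $z$, and we mark with a bar the objects associated with $\bar z$.
Every $o(\,\cdot\,)$ below refers to $r\downarrow0$ and is uniform in $z$ and $\bar z$.
For instance, since $S$ is compact, $\bar\pi-\pi$, $\bar q-q$, and $\bar k-k$ are all $o(1)$.

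\begin{lemma}\label{lem.two}
We have that $\pi e=o(1)$. Moreover, uniformly for $\xi\in T$ with $|\xi|\leq2$,
\begin{equation}\label{eq.two}
\bar\pi(\xi-e)=r\big(k(\xi)-k(\xi-e)\big)+o(r).
\end{equation}
\end{lemma}

\begin{proof}
Since $u_r(e)=0$, parts (ii) and (iii) of Lemma~\ref{lem.S} show that $\pi e=o(1)$.
Consider the affine map $\ell:\R^{n+1}\to\R^n$ and its size,
\[
\ell(X):=\bar\pi(X-e)-\pi X\quad\text{and}\quad|\ell|:=|\bar\pi e|+|\bar\pi-\pi|=o(1),
\]
where we use the operator norm for linear maps.

\smallskip
\noindent{\bf Step 1: Comparing the two reflections.}
We evaluate both odd parts at the point $z+rX$.
As $e+\bar R(X-e)=RX-2\ell(X)$, the value $u(z+rX)$ cancels, and we are left with
\[
r^{-\kap}\big(\bar v(r(X-e))-v(rX)\big)=u_r(RX)-u_r(RX-2\ell(X)).
\]
By Proposition~\ref{prop.odd}, the left-hand side is $r(q(X-e)-q(X))+o(r)$ in $L^1(B_1,|y|^a)$.
By Lemma~\ref{lem.S}(ii) and \eqref{eq.sym}, the right-hand side is $-2\ell(X)\cdot\nab_xp(X)+o(|\ell|)$, uniformly in $B_1$.
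Hence,
\begin{equation}\label{eq.poly}
2\ell(X)\cdot\nab_xp(X)=r\big(q(X)-q(X-e)\big)+o(r+|\ell|).
\end{equation}
The error is a polynomial of bounded degree, so this estimate holds coefficient by coefficient.

\smallskip
\noindent{\bf Step 2: Solving for $\ell$.}
In \eqref{eq.poly}, replace $X$ with $\xi+X$, where $\xi\in T$ and $|\xi|\leq2$, and keep only the terms of degree $\kap-1$ in $X$.
Since $\nab_xp(\xi+X)=\nab_xp(X)$, we get
\[
2\ell(\xi)\cdot\nab_xp=\frac r2\big(\pa_\xi^2q-\pa_{\xi-e}^2q\big)+o(r+|\ell|).
\]
Applying $\frac12D^+$ turns the left-hand side into $\pi\ell(\xi)$.
Now $\ell(\xi)=\bar\pi(\xi-e)$ is fixed by $\bar\pi$, so $\pi\ell(\xi)=\ell(\xi)+o(|\ell|)$. Therefore,
\begin{equation}\label{eq.ell}
\ell(\xi)=r\big(k(\xi)-k(\xi-e)\big)+o(r+|\ell|).
\end{equation}
The subspaces $T$ and $\bar T$ have the same dimension.
So $|\bar\pi-\pi|$ equals the norm of the restriction of $\bar\pi$ to $T$; both are the sine of the largest angle between them.
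As $\ell(0)=-\bar\pi e$ and $\ell(\xi)-\ell(0)=\bar\pi\xi$, it follows that
\[
|\ell|\leq3\sup\{|\ell(\xi)|:\xi\in T\text{ and }|\xi|\leq1\}.
\]
By \eqref{eq.ell}, $|\ell|\leq Cr$ for small $r$, and \eqref{eq.ell} becomes \eqref{eq.two}.
\end{proof}

We can now prove our main results.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
After a translation and a dilation, $z_\circ=0$.
If $m=0$, then $p_0>0$ on the unit sphere of $\R^n$.
By \eqref{eq.blowup}, $u>0$ in a punctured neighborhood of the origin in $\R^n$, and we are done.

Suppose that $m\geq1$, and let $S$ be as in Lemma~\ref{lem.S}.
Decreasing $\rho$, we may assume that $\R^n=T_z\oplus N_0$ for all $z\in S$, and that the projection $\Pi_z$ onto $T_z$ along $N_0$ has norm at most $2$.
Let $M_z:=I-\Pi_z$, which is continuous in $z$, vanishes on $T_z$, and is the identity on $N_0$.
In particular, $M_z\pi_z=M_z$ and $M_{\bar z}M_z=M_z$.
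Define polynomials $F_z:\R^n\to N_0$ by
\[
F_z(z+x):=M_z\big(x+k_z(\Pi_zx)\big).
\]

Let $z,\bar z\in S$ be as above, let $x\in\R^n$ with $|x|\leq1$, and set $\xi:=\Pi x$. Then,
\[
(\bar F-F)(z+rx)=r\big[\bar M(x-e)-Mx\big]+r^2\big[\bar M\bar k(\bar\Pi(x-e))-Mk(\xi)\big].
\]
Since $x=\xi+Mx$, Lemma~\ref{lem.two} shows that the first bracket is
\[
\bar M(\xi-e)=\bar M\bar\pi(\xi-e)=rM\big(k(\xi)-k(\xi-e)\big)+o(r).
\]
Since $e-\Pi e=M\pi e=o(1)$, the second bracket is $M\big(k(\xi-e)-k(\xi)\big)+o(1)$.
The main terms cancel, and so
\[
\sup_{|x|\leq1}|(\bar F-F)(z+rx)|=o(r^2).
\]
By the equivalence of norms on quadratic polynomials, this is the hypothesis of Lemma~\ref{lem.Whitney}.
We obtain a $C^2$ map $\R^n\to N_0$ that vanishes on $S$, and whose differential at the origin is the surjection $M_0$.
By the implicit function theorem, its zero set is an $m$-dimensional $C^2$ manifold near the origin.
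\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.main}]
Let $z\in\Sigma_\kap^m$.
If $\kap=2$, then $p_z(\,\cdot\,,0)$ is a non-negative quadratic form, which vanishes only on its kernel $T_z$.
If $m=n-1$, then $p_z(x,0)=c|\pi_zx|^\kap$ with $c>0$.
So \eqref{eq.aligned} holds in both cases, and Theorem~\ref{thm.main} gives (i) and the first part of (ii).
Countably many of the balls it provides cover $\Sigma_\kap^m$, which completes the proof of (ii).
Finally, (a) is (i), while (b), (c), and (d) follow from (ii), because $C^2$ manifolds are locally of class $C^{1,1}$.
\end{proof}

\end{document}
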